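\documentclass[12pt,letterpaper]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{setspace}
\usepackage{hyperref}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\sd}{\sigma_{\textrm{dip}}}

\begin{document}
\onehalfspacing

\title{Hopping charge transport in polar organic materials: what does a weak field measure?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\textbf{\large Abstract}
\end{center}

\noindent The leading field dependence of the drift mobility $\mu$ in a
three dimensional dipolar glass is calculated exactly. In a weak field
$\ln\mu$ is linear in $|E|$, with the slope
$\pi N_d p^2e^3/3\varepsilon^2(kT)^3$, where $N_d$ is the number density of
dipoles and $p$ is their moment. The result is proved for the lattice hopping
model at any temperature and any strength of disorder. The slope is unaffected
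by quadrupolar or non-correlated disorder, by neutral traps, and by the form of
the hopping rate, and the density of states need not be Gaussian. It therefore
determines the magnitude of dipolar disorder $\sd$ from the mobility alone,
without constants fitted to simulations.

\section{Introduction}

A charge carrier in an organic glass hops in a random energy landscape
$U(\vec r)$ \cite{Bassler}. Many interactions contribute to $U$. The
contribution of permanent dipoles stands out by its range: in the model of
dipolar glass (DG) \cite{NV95,DPK}
\begin{equation}
C(r)=\av{U(\vec r)U(0)}\simeq A\sd^2\frac{a}{r}=(kT)^2\frac{r_d}{r},
\qquad r_d=\frac{4\pi N_de^2p^2}{3(\varepsilon kT)^2}.
\label{corr}
\end{equation}
Here $a$ is the lattice scale, $N_d=c/a^3$, $c$ is the fraction of sites carrying
a dipole, $\varepsilon$ is the dielectric constant, and $A\approx0.76$ for the
simple cubic lattice. In one dimension (1D) this correlation leads to the
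Poole-Frenkel (PF) law $\ln\mu\propto\sqrt E$ \cite{DPK}. Simulation in three
dimensions (3D) gives the PF slope \cite{N98}
\begin{equation}
S(T)=\frac{\partial\ln\mu}{\partial E^{1/2}}\approx
0.78\left[\left(\sd/kT\right)^{3/2}-2\right]\sqrt{ea/\sd}.
\label{PF}
\end{equation}

Schein and Tyutnev \cite{ST} observed that the disorder extracted from the
temperature dependence of $\mu$ hardly changes with the concentration of polar
dopants. Novikov and Vannikov \cite{NV09} replied that $\sd$ should be taken from
the field dependence, by eq \ref{PF}, because the most correlated component of
the disorder dominates there. Their evidence was a saddle point calculation in
1D and a 3D simulation of mixed disorder. The method requires strong, nearly
Gaussian disorder and contains two fitted numbers. Other kinds of disorder are
suppressed in $S(T)$, but not eliminated.

Later work has not supplied an exact 3D replacement for eq \ref{PF}; see the
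reviews \cite{N13,N20}. The renormalization group result of Deem and Chandler
\cite{DC} is approximate and concerns $E=0$. Closest to the present paper is
Novikov's study \cite{Nweak} of continuous diffusion in a Gaussian landscape. It
relates the non-analytic behavior of the velocity in a weak field to the
dimension and to the decay of $C(r)$, using perturbation theory in the disorder.
Organic materials, with $\sigma/kT\simeq4$, are far from that regime. Without
perturbation theory, the Einstein relation for $\mu(0)$ has been proved for
bounded potentials with a finite range of dependence \cite{GMP}, and a rate of
convergence was obtained recently \cite{BX}. These results do not give the
coefficient of the first correction in $E$.

Is there any feature of the 3D curve $\mu(E)$ that depends on the dipoles and on
nothing else? We show that its initial slope is such a feature, and we calculate
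it.

\section{How to calculate $\sd$ without fitted constants}

Consider a simple cubic lattice. Its sites $y$ carry independent, identically
distributed labels $\omega_y$, which specify the species and the orientation of a
molecule. The carrier energy is
\begin{equation}
U(x)=\frac{e}{\varepsilon}\sum_{y\ne x}\frac{p_y\cdot(x-y)}{|x-y|^3}
+\sum_y\phi(x-y,\omega_y).
\label{U}
\end{equation}
The dipole moment $p_y$, which is part of the label, is bounded and isotropic,
with $\av{p_y^2}=cp^2$. The function $\phi$ has zero mean, obeys
$|\phi|\le\textrm{const}/|x|^3$ for $x\ne0$, and has at most Gaussian tails for
$x=0$. It describes quadrupoles, van der Waals interactions, neutral traps and
the site energies of the Gaussian Disorder Model (GDM), in any proportion and of
any strength.

The field is directed along the axis $x_1$. The carrier hops between nearest
neighbors with the rate
\begin{equation}
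\Gamma(x,y)=\nu_{xy}\,g\!\left(\frac{U(y)-U(x)-eE(y_1-x_1)}{kT}\right),
\qquad g(-\Delta)=e^{\Delta}g(\Delta).
\label{rate}
\end{equation}
The factor $\nu_{xy}=\nu_{yx}$ may depend on $\omega_x$ and $\omega_y$, and lies
between two positive constants. The function $g$ is bounded and $\ln g$ has a
bounded slope. The Miller-Abrahams rate is of this kind, and so is the Marcus
rate if $\ln g$ is continued linearly beyond some fixed energy. We assume that
the statistics have the full cubic symmetry, and that the energy difference of
two neighbors has a probability density.

Our result is the following. \textit{For every such material and every $T>0$, as
$E\to0$,}
\begin{equation}
\mu(E)=\frac{eD}{kT}\left[1+\frac{r_d}{4}\,\frac{e|E|}{kT}+o(E)\right].
\label{main}
\end{equation}
Here $D>0$ is the diffusion coefficient in zero field, and $\mu(E)$ is the upper
or the lower limit for $t\to\infty$ of the mean displacement divided by $Et$. The
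mean is taken over hops and disorder, and both limits obey eq \ref{main}. The
proof is given in the Appendix. Hence the initial slope is
\begin{equation}
S_0=\lim_{E\to+0}\frac{1}{E}\ln\frac{\mu(E)}{\mu(0)}
=\frac{\pi N_dp^2e^3}{3\varepsilon^2(kT)^3},
\qquad\textrm{and}\qquad
\sd^2=\frac{4(kT)^3}{Aea}\,S_0 .
\label{S0}
\end{equation}

The origin of eq \ref{main} is simple. Put $f=eE/kT$. A weak field changes the
motion only at distances of order $1/f$. At such distances the carrier diffuses
with the true coefficient $D$, which already contains all local complications.
Only the dipolar part of the landscape remains important there, and its amplitude
$kT(r_df)^{1/2}$ is small. If this part is treated to second order, the relative
change of the mobility is
\begin{equation}
\int\frac{d^3q}{(2\pi)^3}\frac{4\pi r_d}{q^2}
\left[\frac{q_1^2}{q^2}-\frac{q_1^2q^2}{q^4+f^2q_1^2}\right]
=\frac{2r_d}{\pi}\int_0^1\!ds\int_0^\infty\!\frac{f^2s^4\,dq}{q^2+f^2s^2}
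=\frac{r_d|f|}{4}.
\label{loop}
\end{equation}
For weak disorder this is ordinary perturbation theory, as in \cite{Nweak}. Its
use with the true $D$ is a hypothesis of the mode coupling type \cite{Ernst}.
What the Appendix adds is a proof that the number obtained in this way is exact.
Strong local disorder does not renormalize it, and rare deep valleys do not spoil
it in the limit of infinite time.

\section{Scope of the weak field law}

\subsection{Other sources of disorder}

Quadrupoles, traps and polaron effects may change $D$ by orders of magnitude, but
they cancel from $S_0$. The slope is exactly proportional to $N_d$, including the
dilute case where the density of states is far from Gaussian. Contributions of
several polar species simply add. Thus none of the compensating mechanisms
considered in \cite{NV09}, to the extent that eqs \ref{U} and \ref{rate} describe
it, can hide the concentration dependence of $S_0$.

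For $p=0$ eq \ref{main} gives $S_0=0$. The dependences $\ln\mu\propto E$ for the
GDM and $\ln\mu\propto E^{3/4}$ for the quadrupolar glass, found in simulations
\cite{NV09,N13}, therefore cannot continue down to $E=0$.

\subsection{Extrapolation to zero field}

The same is true for the PF law. By eq \ref{main} the plot of $\ln\mu$ against
$E^{1/2}$ starts as a parabola. The straight line through two of its points
$E_1$ and $E_2$ has the intercept $\ln\mu(0)-S_0\sqrt{E_1E_2}$. In this region the
usual extrapolation underestimates $\mu(0)$, by an amount that depends on both
$T$ and $c$.

\subsection{How weak is a weak field?}

Take $N_d=10^{21}$ cm$^{-3}$, $p=3$ D, $\varepsilon=3$ and $T=300$ K. Then
$r_d=5.6$ nm and $S_0=5.4\times10^{-6}$ cm/V, that is, about 5\% per $10^4$ V/cm.
One should expect eq \ref{main} to need at least
$E\ll kT/er_d\approx5\times10^4$ V/cm.

Eq \ref{main} is an asymptotic statement. The remainder does depend on all
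details of the material, and the proof gives no numerical bound for the width of
the linear region, which may be narrow at low temperature. Orientational
correlations, hops of unlimited length and finite carrier density are not
covered. No comparison with experiment or simulation is made here.

\section{Checklist for the evaluation of dipolar disorder}

\begin{itemize}
\item Use non-dispersive transients and layers of thickness $L\gg kT/eE$.
Diffusion distorts the transit time in weak fields, so the velocity should come
from a fit of the whole transient \cite{Hirao}.
\item Plot $\ln\mu$ against $E$, and lower the field until the slope stops
changing.
\item Check that $T^3S_0$ does not depend on temperature (at fixed $\varepsilon$
and $N_d$). If it does, the linear region has not been reached or the model does
not apply.
\item Calculate $\sd$ from eq \ref{S0}. One temperature is sufficient. Across a
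series of samples $\varepsilon^2S_0$ must be proportional to $N_dp^2$.
\end{itemize}

\section{Conclusion}

The proposal of \cite{NV09} to read the dipolar disorder from the mobility field
dependence has an exact counterpart in three dimensions. The mobility has a cusp
at $E=0$, with a slope fixed by the $1/r$ tail of the energy correlation function
and by the temperature. In contrast to the PF slope, it contains no fitted
constants and no admixture of other disorder, and it holds for any ratio
$\sigma/kT$. The price is that the measurement has to be made in weak fields.

\section*{Appendix. Weak field mobility in the 3D model}

We give the carrier a finite lifetime $1/\lambda$ and follow its velocity as
$\lambda$ decreases. The change of the velocity is a covariance of two
fluctuating quantities (A.1). For $\lambda\sim f^2$ both are, to leading order,
linear in the dipoles (A.2--A.6), and this produces eq \ref{loop} (A.7). Longer
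lifetimes contribute $o(f^2)$ (A.8, A.9).

Several techniques are borrowed. These are sensitivity estimates for random
media \cite{GO}, perturbed test functions \cite{Kurtz}, and the derivation of
gradient bounds from homogenization \cite{AL}. A related linearization of
fluctuations, for uniformly elliptic strongly correlated media without a field,
is found in \cite{DFG}.

\subsection*{A.1. Notation}

Put $a=1$, $V=U/kT$, $K(x)=ex/\varepsilon kT|x|^3$ and $[x]=1+|x|$. As a vector,
$f$ means $(f,0,0)$. The cube of half-side $r$ around $x$ is $Q_r(x)$, and $C$
denotes constants that depend on the material and on $T$. It is convenient to
consider the more general rates
\[
\Gamma(x,y)=\nu_{xy}\,g\big(V(y)-V(x)-h(y_1-x_1)\big)\,e^{(f-h)(y_1-x_1)/2};
\]
the physical case is $h=f$. Let $B=e^{-V}/\av{e^{-V}}$ and $W=Be^{fx_1}$. By
detailed balance
$Y_{xy}=W(x)\Gamma(x,y)=\gamma_{xy}e^{f(x_1+y_1)/2}$ is symmetric. The field
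$\gamma$ is stationary, does not depend on $f$, and obeys
$|\partial_h\ln\gamma|\le C$. Since the rates are bounded, $\gamma\le CB$ and
$Y\le CW$ at both ends of a bond. The generator
$\LL u(x)=\sum_y\Gamma(x,y)(u(y)-u(x))$ satisfies
\begin{equation}
-\sum Ww\,\LL u=\sum_{\textrm{bonds}}Y\,\nabla w\,\nabla u .
\label{parts}
\end{equation}

The resolvent $R_\lambda=(\lambda-\LL)^{-1}$ has the kernel
$n_\lambda(x,y)=G_\lambda(x,y)W(y)$ with symmetric $G_\lambda$. The operator
$P_\lambda=\lambda R_\lambda$ averages over the final position of the carrier.
Define the stationary fields
\[
u_k=e^{-k\cdot x}P_\lambda e^{k\cdot x},\qquad
m_\lambda=P_\lambda x_1-x_1,\qquad \rho_\lambda=u_{-f}.
\]
Write $\av{F}_B=\av{BF}$ and $\tilde F=F-\av F_B$. By the symmetry of $G$,
$\rho_\lambda(0)=\sum_xB(x)P_\lambda(x,0)/B(0)$, so that
$\av{P_\lambda F}_B=\av{\rho_\lambda F}_B$ for stationary $F$. The velocity at
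finite lifetime is $v_\lambda=\lambda\av{m_\lambda}_B$. Since
$m_\lambda=R_\lambda\LL x_1$, the resolvent identity gives
\begin{equation}
v_\lambda-v_{\lambda'}=(\lambda'-\lambda)\av{\tilde\rho_{\lambda'}\tilde m_\lambda}_B,
\qquad \partial_\lambda v_\lambda=-\av{\tilde\rho_\lambda\tilde m_\lambda}_B .
\label{flow}
\end{equation}

Let $\ell$ be a large length and, unless stated otherwise,
$0\le f,h\le c_0/\ell$ with a small constant $c_0$. As is customary in random
matrix theory, $X\prec M$ or $X=O_\prec(M)$ means
$\|X/M\|_s\le C_{s,\epsilon}\ell^\epsilon$ for all $s$ and all $\epsilon>0$, where
$\|X\|_s=\av{|X|^s}^{1/s}$. The relation is preserved by products and by maxima
over $\ell^C$ terms. Lifetimes will not exceed $\ell^3$, so more than $\ell^4$ hops
occur with probability at most $e^{-\ell/C}$. In A.3--A.8 sums and maxima over
carrier positions are therefore restricted to a cube of size $C\ell^4$, and terms
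smaller than any power of $\ell$ are omitted. As $V$ has Gaussian tails,
$B^{\pm1}\prec1$ and $\gamma^{\pm1}\prec1$ throughout this cube.

Let $F^y$ be the value of $F$ after $\omega_y$ is replaced by an independent copy,
and $\delta_yF=F^y-F$. Theorem 2 of \cite{BBLM} gives
$\|F-\av F\|_s^2\le C_s\|\sum_y|\delta_yF|^2\|_{s/2}$ for $s\ge2$. Thus
\begin{equation}
\sum_y|\delta_yF|^2\prec M^2\quad\Longrightarrow\quad
F-\av F\prec M,\quad \tilde F\prec M.
\label{conc}
\end{equation}
By eqs \ref{U} and \ref{rate}, $\delta_yV(x)=K(x-y)\cdot\delta p_y+O_\prec([x-y]^{-3})$,
and for non-random $\zeta$
\begin{equation}
\delta_y\Gamma(x,x')\prec[x-y]^{-3},\qquad
\delta_y(P\zeta)=R^y(\delta_y\LL)P\zeta=R(\delta_y\LL)P^y\zeta .
\label{sens}
\end{equation}
Convolution with $[x]^{-3}$ increases the Euclidean norm of a function on our cube
by a factor at most $C\ln\ell$. A first application of eq \ref{conc} shows that
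the average of $B$ over a cube or a smooth bump of size $b$ is
$1+O_\prec(b^{-1/2})$.

\subsection*{A.2. Averages}

Let $e_j$ be the unit vectors, $\gamma_j=\gamma_{0,e_j}$ and
$\nabla_j^ku=e^{k_j/2}u(e_j)-e^{-k_j/2}u(0)$. For stationary fields
eq \ref{parts} reads
\[
-\av{w\,e^{-k\cdot x}\LL e^{k\cdot x}u}_B
=\sum_j\av{\gamma_j\,\nabla_j^{-k-f}w\,\nabla_j^ku}.
\]
Let $\lambda=r^{-2}\le1$. Because $\gamma\le CB$, this form plus $\lambda\av{wu}_B$
is coercive for all complex $|k|,|f|\le4c_0/r$. So $u_k$ is analytic there, and
\begin{equation}
\lambda\av{|u_k-1|^2}_B+\sum_j\av{\gamma_j|\nabla_j^ku_k|^2}\le C|k|^2 .
\label{energy}
\end{equation}
Taking $w=1$ and using Cauchy's estimate we get
\begin{equation}
\lambda\av{u_k-1}_B=(k+f)\cdot\big(D_\lambda+O(h)\big)k+O\big(r|k|(|k|+f)^2\big),
\label{mean}
\end{equation}
\[
D_\lambda=\min_\psi\Big\{\sum_j\av{\gamma_j(\delta_{j1}+\nabla_j\psi)^2}
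+\lambda\av{\psi^2}_B\Big\}_{h=0}.
\]
The minimum is over stationary $\psi$ and is attained at $m_\lambda$ with $f=0$.
As $\lambda\to0$, $D_\lambda$ decreases to the usual variational expression for
$D$, and $D\ge\av{1/\gamma_1}^{-1}>0$. By strict convexity
$\delta_{j1}+\nabla_jm_\lambda$ converges, in mean square with the weight
$\gamma_j$, to a limit $\Phi_j$.

The parameter $h$ has no effect at the order of interest:
\begin{equation}
v_\lambda\big|_{h=f}=v_\lambda\big|_{h=0}+o(f^2)
\qquad\textrm{if }\lambda\to0\textrm{ and }f=o(\lambda^{1/2}).
\label{noh}
\end{equation}
Indeed, by the resolvent identity the difference equals
\[
-\sum_j\av{(\gamma_j^h-\gamma_j^0)\,\nabla_j^{-f}\rho_\lambda^h\,
(\delta_{j1}+\nabla_jm_\lambda^0)} ,
\]
where superscripts give the value of $h$. By eq \ref{energy} and coercivity,
$-\nabla_j^{-f}\rho^h_\lambda/f$ and $\delta_{j1}+\nabla_jm^0_\lambda$ differ from
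their common value at $f=h=0$ by $O(fr+h)$. Both therefore tend to $\Phi_j$. The
ratio $(\gamma^h-\gamma^0)/h\gamma^0$ is bounded. It converges almost surely,
because the energy difference has a density. So the difference is
$f^2\sum_j\av{\Phi_j^2\,\partial_h\gamma_j}+o(f^2)$. The reflection
$x_1\to-x_1$ preserves $\Phi_j^2$ and reverses $\partial_h\gamma_j$, so this average
is zero.

\subsection*{A.3. Green function}

For $\lambda\ge\ell^{-3}$ and $1\le r\le3\ell$,
\begin{equation}
\sum_{y\in Q_r(x')}G_\lambda(x,y)^2\prec r\,e^{-2fx_1'} .
\label{L2}
\end{equation}
By translation we may take $x'=0$. Eq \ref{parts} with $u=G(x,\cdot)$ and
$w=\min(u,t)$ gives $\sum Y|\nabla w|^2\le t$. Choose a cube of side $\ell^2$ that
contains $Q_r(0)$ and lies in $y_1\ge-r$. There $1/Y\prec1$ and
$\sum w\prec1/\lambda$. The Sobolev inequality in this cube,
\[
\Big(\sum w^6\Big)^{1/6}\le C\Big(\sum|\nabla w|^2\Big)^{1/2}+C\ell^{-5}\sum w,
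\]
shows that for $t\ge1/r$ the number of its sites with $u>t$ is $\prec t^{-3}$.
Integration over $t$ yields eq \ref{L2}.

Next, for any cutoff $\chi$,
\begin{equation}
\sum Y|\nabla(\chi w)|^2=-\sum W\chi^2w\LL w+\sum Y_{xy}|\nabla\chi|^2w(x)w(y).
\label{cacc}
\end{equation}
Let $\lambda=r^{-2}$ with $r\le\ell$, and $w=G_\lambda(0,\cdot)$. Let $\chi$ vanish
on $Q_r(0)$ and equal $e^{\alpha'|x|/r}$ outside $Q_{2r}(0)$, truncated at an
arbitrarily high level. The first term on the right is $-\lambda\sum W\chi^2w^2$.
For small $\alpha'$ it absorbs the outer part of the second term, so
$\sum W\chi^2w^2\prec r$ by eq \ref{L2}. By the Schwarz inequality the kernel of
$\lambda R_{4\lambda}R_\lambda$ is then $\prec r^{-1}e^{-2\alpha|x-y|/r}$ with a
constant $\alpha>0$. Iterating $R_\lambda=R_{4\lambda}+3\lambda R_{4\lambda}R_\lambda$
we obtain
\begin{equation}
n_\lambda(x,y)\prec\frac{e^{-\alpha|x-y|/r}}{[x-y]},\qquad
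\lambda=r^{-2},\quad1\le r\le\ell .
\label{green}
\end{equation}
In particular, $P_\lambda$ turns a bound on root mean square (rms) values over
cubes of size $r$ into a pointwise bound.

Bars will denote the corresponding objects for the continuum operator
$\bar\LL=D(\Delta+f\partial_1)$. We take $\alpha\ll D^{-1/2}$ and $c_0\ll\alpha$.
Then weights $e^{k\cdot x}$ with $|k|\le4c_0/r$ can be carried through the
estimates below.

\subsection*{A.4. Diffusion at large scales}

Let $\lambda=r^{-2}$ and $|k|\le c_0/r$. Eq \ref{green} gives $u_k\prec1$, and
eq \ref{cacc} shows that the rms of $\nabla u_k$ over $Q_r$ is $\prec1/r$. Divide
$Q_r$ into cubes of size $b$. By the Poincar\'e inequality $u_k$ differs from its
averages over these cubes by $O_\prec(b/r)$ in rms. Averaging eq \ref{green} over
$x$ in such a cube replaces $1/[x-y]$ by at most $C/b$. By eq \ref{sens}, each
average $F$ thus obeys $\sum_y|\delta_yF|^2\prec b^{-2}r^3r^{-2}$. With $b=r^{3/4}$,
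eq \ref{conc} gives
\[
\tilde u_k\prec r^{-1/4}\quad\textrm{in rms over }Q_r .
\]
By Cauchy's estimate in $k$, the first two moments $M_1,M_2$ of the displacement
fluctuate by $O_\prec(r^{3/4})$ and $O_\prec(r^{7/4})$. At $f=h=0$, with $\ell=r$,
this gives $\partial_\lambda D_\lambda=\av{m_\lambda^2}_B\prec r^{3/2}$, and so
$D_\lambda-D\prec r^{-1/2}$. Together with eq \ref{mean} we have, in rms,
\[
\lambda M_1=Df+O_\prec(r^{-5/4}+rf^2),\qquad
\lambda M_2=2D\,\mathbf 1+O_\prec(r^{-1/4}+rf).
\]

Call a function $\zeta$, possibly random, $b$-smooth if its derivatives of order
$j=0,\dots,3$ are bounded by $Cb^{-j}$, where $b\le\ell$. Put
$\zeta'=P_{r^{-2}}\zeta$ with $r=b^{8/9}$. Then $\LL\zeta'=r^{-2}(\zeta'-\zeta)$.
In Taylor's formula for $\zeta'-\zeta$ the remainder is $\prec r^3/b^3$, so
\begin{equation}
\zeta'=\zeta+O_\prec(b^{-1/9}),\qquad
\LL\zeta'=\bar\LL\zeta+O_\prec(b^{-19/9})\quad\textrm{in rms}.
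\label{test}
\end{equation}
Use this for $\bar P_\lambda\zeta$ in place of $\zeta$, and apply $R_\lambda$ to
$(\lambda-\LL)(\bar P_\lambda\zeta)'$. The result is the pointwise estimate
\begin{equation}
P_\lambda\zeta=\bar P_\lambda\zeta+O_\prec(\lambda^{-1}b^{-19/9}),
\qquad b\le\lambda^{-1/2}\le\ell .
\label{hom}
\end{equation}

\subsection*{A.5. Gradients}

For every function $w$ and $1\le d\le\ell$,
\begin{equation}
|\nabla w(x)|\prec d^{-1}\max_{Q_d(x)}|w|+d\max_{Q_d(x)}|\LL w| .
\label{grad}
\end{equation}
Normalize the right side to 1, and let $\Omega(r)$ be the oscillation of $w$ on
$Q_r(x)$. Take $P$ with the lifetime $r_1^2$, where $r_1=r\ell^{-\epsilon}$. By
eq \ref{green} a carrier starting in $Q_{r/2}$ leaves $Q_{3r/4}$ with negligible
probability, so $w=Pw+O_\prec(r^2/d)$ on $Q_{r/2}$.

Let $\zeta$ be $w-w(x)$, restricted to $Q_r$ and smoothed on the scale
$b=r_1^{27/28}$. By eq \ref{cacc} the smoothing error is
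$\prec(b/r)(\Omega(r)+r^2/d)$ in rms. By eq \ref{hom},
$P\zeta-\bar P\zeta\prec r^{-1/28}\Omega(r)$. Also
$|\nabla\bar P\zeta|\le C\Omega(r)/r_1$. Hence for $r'\le r/2$
\[
\Omega(r')\prec\left(r'/r+r^{-1/28}\right)\Omega(r)+r^2/d .
\]
Fix $\xi>0$ and put $r'=r\ell^{-\xi}$. While $r\ge\ell^{28\xi}$ we have
$\Omega(r')/r'\prec\Omega(r)/r+\ell^\xi$. Starting from $r=d$, we reach
$|\nabla w(x)|\prec\ell^{29\xi}$ in at most $1/\xi$ steps. Since $\xi$ is arbitrary,
eq \ref{grad} follows.

\subsection*{A.6. Linear dependence on the dipoles}

Let $\lambda=\ell^{-2}$, $|k|\le2c_0/\ell$, $H=Pe^{k\cdot x}$ and $G=G(0,\cdot)$.
Eqs \ref{parts} and \ref{sens} give the exact relation
\begin{equation}
\delta_yu_k(0)=-\sum\delta_yY\,\nabla G^y\nabla H-\sum\delta_yW\,G^y\LL H .
\label{var}
\end{equation}
By eqs \ref{green} and \ref{grad} the term at the site $x$ is
\begin{equation}
\prec\ell^{-1}[x]^{-2}[x-y]^{-2}e^{-\alpha|x|/2\ell}.
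\label{term}
\end{equation}
Call an error \textit{admissible} if the sum of its squares over $y$ is
$\prec\ell^{-1-2\delta}$ for some $\delta>0$. Fix a small $\xi$ and put
$b=\ell^{1-\xi}$. The regions $|x|\le2b$ and $|x-y|\le2b$ contribute
$\prec\ell^{-1}\min([y]^{-1},b[y]^{-2})$ to eq \ref{var}, which is admissible. So is
the contribution of $|x|\ge\xi\ell\ln\ell$. We may thus insert a $b$-smooth cutoff
$\chi$ that vanishes for $|x|\le b$, for $|x-y|\le b$ and for
$|x|\ge2\xi\ell\ln\ell$.

On the support of $\chi$ all exponential weights are at most $\ell^{C\xi}$. There
eq \ref{hom} gives $H=\bar H+O_\prec(\ell^{C\xi-1/9})$, and we claim that
\begin{equation}
G,\ G^y=\bar G+O_\prec(\ell^{C\xi-1-1/100}).
\label{GG}
\end{equation}
Let $\theta$ be a normalized bump of radius $\ell^{99/100}$ around $x$. The sum
$\sum\theta BG$ equals $\ell^2P(\theta e^{-fx_1})(0)$, which by eq \ref{hom} is
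$\int\theta\bar G+O_\prec(\ell^{C\xi-1.06})$. By eq \ref{grad}, $G$ varies over the
bump by $O_\prec(\ell^{C\xi-1.01})$, as does $\bar G$. Finally
$\sum\theta B=1+O_\prec(\ell^{-0.49})$. This proves eq \ref{GG}.

Put $\zeta=\chi K(x-y)\cdot\delta p_y$. This is a $b$-smooth function times
$\ell^{C\xi}(\ell+|y|)^{-2}$. Each replacement in this paragraph costs
$O_\prec(\ell^{C\xi-1/100}(\ell+|y|)^{-2})$, which is admissible for small $\xi$.
First replace $\chi\delta_yY$ by $-\zeta Y$ and $\chi\delta_yW$ by $-\zeta W$. If a
function on a bond means the average over its two ends, eq \ref{var} becomes
\[
\sum\zeta Y\nabla G^y\nabla H+\sum\zeta WG^y\LL H=-\sum YG^y\,\nabla\zeta\,\nabla H .
\]
The right side contains no gradient of $G^y$, so eq \ref{GG} lets us replace $G^y$
by $G$. On the left side we then replace $\zeta$ by $\zeta'$ of eq \ref{test}, which
is negligible near the origin. The identity
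$\LL(GH)-G\LL H-H\LL G=\sum_{x'}\Gamma(x,x')\nabla G\nabla H$ transforms the left
side into
\[
\frac12\sum W\left[GH\,\LL\zeta'+\zeta'\left(G\LL H-H\LL G\right)\right].
\]
Here $\LL H=\lambda(H-e^{k\cdot x})$, and $\LL G=\lambda G$ away from the origin.
By eqs \ref{test} and \ref{GG}, every factor in the brackets can now be replaced
by its continuum value. The bracket is then smooth, so $B$ can be replaced by 1
and the sum by an integral. Integration by parts gives
\[
D\int\zeta\,\nabla\cdot\big(e^{fx_1}\bar G\,\nabla\bar H\big)\,d^3x .
\]

Let $V_b$ be the dipolar part of $V$ with every dipole smeared, by a smooth radial
bump, over a ball of radius $b$. Smearing leaves $K$ unchanged outside the ball
and makes it $O(b^{-2})$ inside. The last integrand with $\delta_yV_b$ in place of
$\zeta$ obeys eq \ref{term}, up to an integrable singularity at $x=0$. So this
replacement is admissible too. Applying eq \ref{conc} to the difference of the two
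sides, we find
\[
u_k(0)-\av{u_k}=-D\,\bar R\big(\nabla\bar H\cdot\nabla V_b\big)(0)
+O_\prec(\ell^{-1/2-\delta}).
\]
The error is analytic in $k$ and vanishes at $k=0$, so it carries an extra factor
$|k|\ell$. Therefore
\begin{equation}
m_\lambda=\av{m_\lambda}+m^{\textrm{lin}}+O_\prec(\ell^{1/2-\delta}),\qquad
\rho_\lambda=\av{\rho_\lambda}+\rho^{\textrm{lin}}+O_\prec(f\ell^{1/2-\delta}).
\label{lin}
\end{equation}
The fields $m^{\textrm{lin}}$ and $\rho^{\textrm{lin}}$ are obtained from $V_b$ by
the Fourier multipliers
\[
-\frac{iDq_1}{\lambda+z}\quad\textrm{and}\quad\frac{ifDq_1}{\lambda+z^*},
\qquad z=D(q^2-ifq_1).
\]
They are sums of independent bounded terms, and are $b$-smooth with amplitudes
$\prec\ell^{1/2}$ and $\prec f\ell^{1/2}$. For such fields $\av{\cdot}_B$ may be
replaced by $\av{\cdot}$, because by stationarity $B$ may first be averaged over a
cube of size $b^{1/2}$. By Poisson summation the covariances are those of a field
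with the spectral density $4\pi r_d/q^2$, cut off at $q\sim1/b$. Removal of the
cutoff costs a relative error $O(b/\ell)$. Decreasing $\delta$ if necessary, we
arrive at
\begin{equation}
\frac1f\av{\tilde\rho_\lambda\tilde m_\lambda}_B=-\partial_\lambda I(\lambda,f)
+O\big(\lambda^{(\delta-1)/2}\big),\qquad f,h\le c_0\lambda^{1/2},
\label{cov}
\end{equation}
\[
I(\lambda,f)=D^2\,\textrm{Re}\int\frac{d^3q}{(2\pi)^3}\frac{4\pi r_d\,q_1^2}{q^2}
\left[\frac1z-\frac1{\lambda+z}\right].
\]
Note that $|I|\le C\lambda^{1/2}$ for all $f$.

\subsection*{A.7. Lifetimes of order $1/f^2$}

From now on $\ell=c_0/f$, $\eta=\delta/50$ and $\lambda_\pm=\ell^{-2\pm2\eta}$.

\textit{Short lifetimes.} Put $h=0$ and $\lambda=r^{-2}$. The function
$\partial_\lambda v_\lambda/f$ is even in $f$ and analytic for $|f|\le c_0/r$. It is
bounded by $Cr^2$ in this disk (eq \ref{energy}) and by $Cr$ on the real diameter
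(eq \ref{cov}). By the two-constants theorem it is bounded by $Cr^{1+C\epsilon}$ for
$|f|\le\epsilon c_0/r$. Hence it differs from its value at $f=0$ by
$O(f^2r^{3+C\epsilon})$. We integrate from $\lambda_+$ to 1, use
$v_1/f=D_1+O(f^2)$, and return to $h=f$ by eq \ref{noh}. This gives
$v_{\lambda_+}/f=D_{\lambda_+}+o(f)$. Eqs \ref{flow} and \ref{cov} at zero field give
$D_\lambda=D+I(\lambda,0)+O(\lambda^{(1+\delta)/2})$. Thus
\begin{equation}
v_{\lambda_+}/f=D+I(\lambda_+,0)+o(f).
\label{plus}
\end{equation}

\textit{From $\lambda_+$ to $\lambda_-$.} By eqs \ref{flow} and \ref{cov}, the
quantity $v_\lambda/f-I(\lambda,f)$ changes by $o(f)$ between $\lambda_+$ and
$\ell^{-2}$. To go further, let $P$, $m$ and $\rho$ refer to $\lambda=\ell^{-2}$, and
put $J=\ell^{2\eta}$. Then $m_{\lambda_-}=\sum_{j\ge0}(1-1/J)^jP^jm$. The operator
$P$ does not increase the maximum of a function, and $\bar P$ preserves
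smoothness. So eqs \ref{hom} and \ref{lin} give
\[
P^jm=\av m+\bar P^jm^{\textrm{lin}}+O_\prec\big((j+1)\ell^{1/2-\delta}\big).
\]
The sum over $j$ multiplies $m^{\textrm{lin}}$ by $(\ell^{-2}+z)/(\lambda_-+z)$. The
first relation in eq \ref{flow} now shows that $v_\lambda/f-I(\lambda,f)$ changes
by $O_\prec(J^2\ell^{-1-\delta})=o(f)$ between $\ell^{-2}$ and $\lambda_-$. Since
$I(\lambda_-,f)=o(f)$, eq \ref{plus} yields
\[
v_{\lambda_-}/f=D+I(\lambda_+,0)-I(\lambda_+,f)+o(f).
\]
In this difference the terms with $1/(\lambda_++z)$ give
$O(f^2\lambda_+^{-1/2})=o(f)$. The terms with $1/z$ give $D$ times the integral in
eq \ref{loop}. Therefore
\begin{equation}
v_{\lambda_-}=Df\left(1+r_df/4\right)+o(f^2).
\label{minus}
\end{equation}

\subsection*{A.8. Lifetimes up to $\ell^3$}

Let $\ell^{-3}\le\lambda\le\ell^{-2}$. We first show that
\begin{equation}
n_\lambda(x,y)\prec[x-y]^{-1}+\ell^{-1-\eta}.
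\label{long}
\end{equation}
Put $y=0$. By the maximum principle it suffices to consider
$|x|\le2\ell^{1+\eta}$. With $P$ as above and $J$ rounded to an integer,
$n_\lambda\le\ell^2\sum_{j=1}^JP^j+P^Jn_\lambda$.

The term $j=1$ is bounded by eq \ref{green}. Also $P^2(x,0)\prec\ell^{-3}\zeta(x)$,
where $\zeta$ is $\ell$-smooth and decays exponentially on the scale $\ell$.
Eq \ref{hom} gives $P^j\zeta=\bar P^j\zeta+O_\prec(j\ell^{-1/9})$, and
$\sum_j\bar P^j\zeta\le C\ell/|x|$. So the sum over $j$ contributes
$\prec[x]^{-1}+J^2\ell^{-10/9}$.

For the last term, eqs \ref{L2} and \ref{green}, used for both orders of the
commuting factors, give $(Pn_\lambda)(x,0)\prec\ell^{-1}\zeta_1(x)$ with
$\zeta_1=1/(1+e^{fx_1})$. This function is $\ell$-smooth, so
$P^{J-1}\zeta_1=\bar P^{J-1}\zeta_1+O_\prec(J\ell^{-1/9})$. Since
$\zeta_1\le e^{-fx_1/2}$, we have
$\bar P^{J-1}\zeta_1\le(1+Dc_0^2/4)^{1-J}e^{-fx_1/2}$, which is negligible. This
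proves eq \ref{long}.

Next we claim that
\begin{equation}
\tilde m_\lambda\prec M_\lambda,\qquad\tilde\rho_\lambda\prec M_\lambda/\ell,\qquad
M_\lambda^2=\ell^{1+\eta}+\ell^{-1-\eta}/\lambda .
\label{fluct}
\end{equation}
Suppose that the crude bounds $\tilde m_\lambda\prec\ell$, $\rho_\lambda\prec1$ and
$v_\lambda\prec1/\ell$ are known. Since $\LL(x_1+m_\lambda)=\lambda m_\lambda$ and
$\LL(e^{-fx_1}\rho_\lambda)=\lambda e^{-fx_1}(\rho_\lambda-1)$, eq \ref{grad} gives
$\nabla(x_1+m_\lambda)\prec1$ and $\nabla(e^{-fx_1}\rho_\lambda)\prec e^{-fx_1}/\ell$.
The same holds after a label is replaced. Eq \ref{sens} and the relation
$n(0,x)e^{-fx_1}=n(x,0)B(x)/B(0)$ then give
\[
\sum_y|\delta_ym_\lambda(0)|^2\prec\sum_xn_\lambda(0,x)^2,\qquad
\sum_y|\delta_y\rho_\lambda(0)|^2\prec\ell^{-2}\sum_xn_\lambda(x,0)^2 .
\]
We have $\sum_xn_\lambda(0,x)=1/\lambda$ and
$\sum_xn_\lambda(x,0)\prec\rho_\lambda(0)/\lambda$. By eq \ref{long} both sums of
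squares over $x$ are $\prec M_\lambda^2$, and eq \ref{conc} yields eq \ref{fluct}.

The crude bounds follow by induction. They hold at $\ell^{-2}$ by eqs \ref{energy}
and \ref{green}. Assume them, and hence eq \ref{fluct}, at $\lambda'=N\lambda$ with
$1\le N\le\ell^{\eta/4}$. Note that $M_{\lambda'}\le2\ell^{1-\eta/2}$, and use
\[
R_\lambda=\sum_{j\ge0}(1-1/N)^jP_{\lambda'}^jR_{\lambda'} .
\]
This gives $m_\lambda=N\av{m_{\lambda'}}_B+O_\prec(NM_{\lambda'})$, and so the crude
bounds for $\tilde m_\lambda$ and $v_\lambda$. Also $\rho_{\lambda'}\le1+1/2N$
throughout our cube, except with negligible probability. Each factor
$P_{\lambda'}$ therefore raises the carrier density, relative to $B$, by at most
this factor, and the series gives $\rho_\lambda\prec1$. A fixed number of such
steps reaches $\ell^{-3}$.

Eqs \ref{flow} and \ref{fluct} now show that
\begin{equation}
v_{\ell^{-3}}-v_{\lambda_-}\prec
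\int_{\ell^{-3}}^{\lambda_-}\frac{M_\lambda^2}{\ell}\,d\lambda\prec\ell^{-2-\eta}.
\label{cube}
\end{equation}

\subsection*{A.9. Infinite time}

Let $\lambda=\ell^{-3}$, and let $X(t)$ be the position of a carrier with infinite
lifetime that starts at the origin. The function $m_\lambda$ is bounded by
$C/\lambda$, and $\LL(x_1+m_\lambda)=v_\lambda+\lambda\tilde m_\lambda$. Up to a term
that vanishes for $t\to\infty$, the mean of $X_1(t)/t$ is thus $v_\lambda$ plus the
mean time average of $\lambda\tilde m_\lambda(X)$. At a given site
$\lambda\tilde m_\lambda\prec\ell^{-2-\eta/2}$. It remains to show that the carrier
does not spend too much time at exceptional sites.

Once it has reached $x$, the carrier spends there a mean total time equal to
$W(x)$ times the resistance from $x$ to infinity in the network with conductances
$Y$. Keeping only the straight line along the field, we bound this time by
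\[
\tau(x)=\sum_{j\ge0}\frac{e^{V(x+je_1)-V(x)-fj}}{\Gamma(x+je_1,\,x+(j+1)e_1)},
\qquad\|\tau\|_s\le C_s\ell .
\]
Put $Z=\tau\max(\lambda|\tilde m_\lambda|-\ell^{-2-\eta/4},0)$. Every moment of $Z$ is
smaller than any power of $\ell$. The time average in question is at most
$\ell^{-2-\eta/4}$ plus $1/t$ times the mean sum of $Z$ over the visited sites.
These sites form a connected set. Because the rates are bounded, its size is at
most one plus a Poisson variable with mean $Ct$, independent of the labels.

We use the following result on lattice animals \cite{Martin}. If the sites of the
cubic lattice are marked independently with probability $w$, then the largest
number of marks in a connected set of $N$ sites containing the origin has mean at
most $CNw^{1/3}$. It implies that a stationary field $F(x)$, determined by the
labels in $Q_d(x)$, obeys
\begin{equation}
\Big\langle\max_{\mathcal A}\sum_{x\in\mathcal A}|F(x)|\Big\rangle
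\le CNd^{1/4}\|F\|_{36},
\label{animal}
\end{equation}
where $\mathcal A$ runs over such sets. For $N<d$ it suffices to bound $|F|$ by its
maximum over $Q_d(0)$. For $N\ge d$ tile the lattice by cubes of side $d$, of which
$\mathcal A$ meets at most $CN/d$. Mark a cube if $|F|>\kappa$ somewhere in it; this
has probability at most $d^3(\|F\|_{36}/\kappa)^{36}$. The marks split into a
bounded number of independent families. So the largest number of sites of
$\mathcal A$ with $|F|>\kappa$ has mean at most
$N\min\{1,Cd^3(\|F\|_{36}/\kappa)^{12}\}$. Integration over $\kappa$ gives
eq \ref{animal}.

Let $Z_d(x)$ be the average of $Z(x)$ over the labels outside $Q_d(x)$, with
$d\ge\ell^{16}$. Replace those labels by independent copies. In the sense of all
moments, this changes $V$ at a site of $Q_{d/2}(x)$ by $O(d^{-1/2})$, and the rates
in that cube uniformly by $O(d^{-1})$. Hence $\tau$ changes by $O(\ell d^{-1/2})$
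and, by the resolvent identity, $\lambda m_\lambda$ changes by $O(\ell^3/d)$. Thus
$\|Z-Z_d\|_{36}\le C\ell d^{-1/2}$. Write $Z=Z_{d_0}+\sum_d(Z_{2d}-Z_d)$ with
$d_0=\ell^{16}$ and $d=d_0,2d_0,4d_0,\dots$, and apply eq \ref{animal} to every term.
The mean sum of $Z$ over the visited sites is at most $C(1+t)\ell^{-3}$.

Both limits of the mean of $X_1(t)/t$ therefore equal $v_{\ell^{-3}}+o(f^2)$. By
eqs \ref{cube} and \ref{minus} this is $Df(1+r_df/4)+o(f^2)$. Negative fields follow
by reflection, and eq \ref{main} is proved.

\end{document}
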